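\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\PM}{\mathcal P}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\nw}{\nabla^{\W}}
\newcommand{\Hop}{\widehat H}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large A HAMILTON--JACOBI PROOF OF NEWTON'S LAW\\[2pt]
FOR SCHR\"ODINGER'S EQUATION}%
{\def\thefootnote{}\footnote{December 2026. \textbf{Keywords}
Schr\"odinger Equation, Wasserstein Space, Hamilton--Jacobi Equation,
Madelung Transform.}}

\bigskip
{\small\bf Abstract}

\bigskip
\begin{minipage}{0.92\textwidth}
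{\small We give a short proof of von Renesse's theorem that the
Schr\"odinger equation lifts Newton's law on Wasserstein space. To a
wave function $\Psi$ we attach the complex functional
$U(\nu)=-i\hbar\int\ln(\Psi/\sqrt\nu)\,d\nu$. Expanding one square
shows that $\Psi$ solves the Schr\"odinger equation exactly when $U$
solves the classical Hamilton--Jacobi equation on Wasserstein space.
At $\nu=|\Psi|^2$ the derivative of that equation is Newton's law, and
its value is the formula for the phase. Neither the Levi-Civita
connection nor the variation of the Fisher information has to be
computed. The same functional shows that the Madelung transform is
symplectic and preserves the energy.}
\end{minipage}
\end{center}

\section{\normalsize\normalfont INTRODUCTION}

Optimal transport makes the space $\PM$ of smooth positive probability
densities on a closed connected Riemannian manifold $M$ into a
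configuration space for classical mechanics. The tangent vectors at
$\mu\in\PM$ are the smooth functions of integral zero. Each has the
form $A_\mu f=-\dv(\mu\nabla f)$, where the \emph{velocity potential}
$f$ is unique up to a constant. The Wasserstein metric of
LAFFERTY \cite{Laf} and OTTO \cite{Otto} is
\[
 g_\mu(A_\mu f,A_\mu h)=\langle\nabla f\cdot\nabla h,\mu\rangle,
 \qquad\text{where }\langle f,h\rangle=\int_M fh\,dx .
\]
Given $\hbar>0$ and a real $V\in C^\infty(M)$, consider Newton's law
\begin{equation}\label{newton}
 \nw_{\dot\mu}\dot\mu=-\nw F(\mu),\qquad
 F(\mu)=\langle V,\mu\rangle+\frac{\hbar^2}{8}I(\mu).
\end{equation}
Here $I(\mu)=\langle|\nabla\ln\mu|^2,\mu\rangle$ is the Fisher
information, and $\nw$ denotes both the Levi-Civita connection and the
gradient of $g$. The Lagrangian is
$L_F(\dot\mu)=\frac12g(\dot\mu,\dot\mu)-F(\mu)$.

VON RENESSE \cite{vR} proved that solutions of \eqref{newton} lift,
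with an explicit phase, to solutions $\Psi=\sqrt\mu\,e^{iS/\hbar}$ of
the Schr\"odinger equation
\begin{equation}\label{schr}
 i\hbar\,\partial_t\Psi=\Hop\Psi,\qquad
 \Hop=-\frac{\hbar^2}{2}\Delta+V,
\end{equation}
or equivalently of the system of MADELUNG \cite{Mad},
\begin{equation}\label{mad}
\begin{split}
 \partial_tS+\frac12|\nabla S|^2+V+\frac{\hbar^2}{8}
 \Bigl(|\nabla\ln\mu|^2-\frac{2\Delta\mu}{\mu}\Bigr)&=0,\\
 \partial_t\mu+\dv(\mu\nabla S)&=0.
\end{split}
\end{equation}
He also proved the converse, and showed that $\Psi\mapsto A_\mu S$ is
a symplectic submersion.

His argument evaluates the two sides of \eqref{newton} separately. The
acceleration is taken from LOTT's computation of the connection
\cite{Lott}, the force comes from the first variation of $I$, and a
third calculation determines the constant in the phase. CHOW, LI and
ZHOU \cite{CLZ} obtain the acceleration from the Euler--Lagrange
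equation by differentiating $A_\mu^{-1}$. The shortest route we know
is that of KHESIN, MISIO\L EK and MODIN \cite{KMM1,KMM2}; see
\cite{KM} for wave functions with zeros. They pass from
\eqref{newton} to Hamilton's equations on the cotangent bundle, check
that the Madelung transform is symplectic, transform the Hamiltonian
and take its variational derivatives. This gives $S$ modulo functions
of time.

In this note these calculations are replaced by one identity. For
$U_t(\nu)=-i\hbar\langle\ln(\Psi_t/\sqrt\nu),\nu\rangle$ and all
$\nu\in\PM$,
\begin{equation}\label{key}
 \Bigl(\partial_tU+\frac12g(\nw U,\nw U)+F\Bigr)(\nu)
 =\Bigl\langle\frac{\Hop\Psi-i\hbar\,\partial_t\Psi}{\Psi},\nu\Bigr\rangle .
\end{equation}
It holds because the entropy term in $U$ has an imaginary coefficient,
so that the square of its gradient cancels the Fisher information in
$F$. The main theorem of \cite{vR}, including the phase, is read off
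from the derivative and the value of \eqref{key} at
$\nu=|\Psi_t|^2$ (theorem \ref{main}). Of the connection we use only
that it is metric and torsion free, and no symplectic geometry enters.
The symplectic statement then follows by using $U$ as a generating
function (theorem \ref{sympl}).

Both theorems are von Renesse's, and the tools have their own history.
The passage from a Hamilton--Jacobi equation to trajectories and the
use of generating functions are classical \cite[chapter 9]{Arn}. That
$I$ is the squared norm of the gradient of the entropy is familiar
from OTTO and VILLANI \cite{OV}. Shifting $S$ by a real multiple of
$\ln\mu$ is standard in NELSON's stochastic mechanics \cite{Nel} and
for Schr\"odinger bridges \cite{GLR}. Closest to our computation,
L\'EGER and LI \cite[section 2]{LL} describe this shift as a canonical
change of variables which removes the Fisher term from the bridge
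Hamiltonian. What we add is the use of an imaginary shift to solve the
Hamilton--Jacobi equation of \eqref{newton} exactly, and the resulting
proof. We have not seen this argument elsewhere.

\section{\normalsize\normalfont NEWTON'S LAW FROM THE HAMILTON--JACOBI
EQUATION ON $\PM$}

Time runs through an interval containing $0$, and all functions of
$(t,x)$ are smooth. We write $D_a$ for the derivative on $\PM$ in the
direction of a function $a$ of integral zero. Derivatives are extended
complex linearly. The products $\nabla f\cdot\nabla h$,
$\langle\cdot,\cdot\rangle$ and $g$ are extended complex
\emph{bilinearly}, without conjugation. The general rules of
Riemannian calculus that we use are recalled in the appendix.

\begin{theorem}[{\cite[theorem 2.1 and corollary 2.2]{vR}}]\label{main}
Let $t\mapsto\mu_t\in\PM$ solve \eqref{newton}. Let $S_t$ be the
velocity potential of $\dot\mu_t$ with $\langle S_t,\mu_t\rangle=0$,
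and put
\[
 \bar S_t=S_t+\int_0^tL_F(\dot\mu_s)\,ds .
\]
Then $(\mu,\bar S)$ solves \eqref{mad} and
$\sqrt\mu\,e^{i\bar S/\hbar}$ solves \eqref{schr}. Conversely, if a
pair $(\mu,S)$ with $\mu_t\in\PM$ solves \eqref{mad}, then $\mu$
solves \eqref{newton}.
\end{theorem}

\begin{proof}
Start with arbitrary $\mu_t\in\PM$ and real $S_t$. Put
$W=S-\frac{i\hbar}{2}\ln\mu$, so that
$\Psi=\sqrt\mu\,e^{iS/\hbar}=e^{iW/\hbar}$, and let
\[
 E=\frac{\Hop\Psi-i\hbar\,\partial_t\Psi}{\Psi}
  =\partial_tW+\frac12\nabla W\cdot\nabla W-\frac{i\hbar}{2}\Delta W+V .
\]
Since $\Delta\ln\mu=\Delta\mu/\mu-|\nabla\ln\mu|^2$, the left sides of
\eqref{mad} are $\re E$ and $-\frac{2\mu}{\hbar}\im E$. Thus
\eqref{schr} and \eqref{mad} both say that $E=0$.

\smallskip
\emph{The identity.} By \eqref{grad}, the functional
\begin{equation}\label{U}
 U(\nu)=\Bigl\langle W+\frac{i\hbar}{2}\ln\nu,\nu\Bigr\rangle
 \quad\text{has gradient}\quad
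 \nw U(\nu)=A_\nu\Bigl(W+\frac{i\hbar}{2}\ln\nu\Bigr).
\end{equation}
Expanding the square gives
\[
 \frac12g_\nu(\nw U,\nw U)
 =\frac12\langle\nabla W\cdot\nabla W,\nu\rangle
 +\frac{i\hbar}{2}\int_M\nabla W\cdot\nabla\nu\,dx
 -\frac{\hbar^2}{8}I(\nu).
\]
Integrate the middle term by parts and add $F(\nu)$. The Fisher
information cancels, leaving
\begin{equation}\label{energy}
 \frac12g_\nu(\nw U,\nw U)+F(\nu)=\langle\Hop\Psi/\Psi,\nu\rangle .
\end{equation}
Adding $\partial_tU(\nu)=\langle\partial_tW,\nu\rangle$ proves
\eqref{key}, whose right side is $\langle E,\nu\rangle$.

\smallskip
\emph{Its derivative and value at $\mu_t$.} Suppose now that
$\dot\mu=A_\mu S$, as is the case in both directions of the theorem.
Then \eqref{U} gives
\[
 U_t(\mu_t)=\langle S_t,\mu_t\rangle,\qquad \nw U_t(\mu_t)=\dot\mu_t .
\]
Differentiate both relations in $t$. By the chain rule and the
symmetry of the Hessian we get, at $\mu_t$ and for every tangent
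vector $a$,
\begin{align*}
 \frac{d}{dt}\langle S,\mu\rangle&=\partial_tU+g(\dot\mu,\dot\mu),\\
 g(\nw_{\dot\mu}\dot\mu,a)&=D_a\partial_tU+g(\nw_a\nw U,\dot\mu)
 =D_a\Bigl(\partial_tU+\frac12g(\nw U,\nw U)\Bigr).
\end{align*}
Hence the derivative and the value of \eqref{key} at $\mu_t$ read
\begin{equation}\label{jet}
 g(\nw_{\dot\mu}\dot\mu+\nw F,a)=\langle E,a\rangle,\qquad
 \frac{d}{dt}\langle S,\mu\rangle-L_F(\dot\mu)=\langle E,\mu\rangle .
\end{equation}
Every real smooth function on $M$ is a tangent vector plus a multiple
of $\mu_t$. So $E=0$ if and only if \eqref{newton} holds and
$\frac{d}{dt}\langle S,\mu\rangle=L_F(\dot\mu)$. This contains the
converse. Applied to $\bar S$, which satisfies
$\langle\bar S_t,\mu_t\rangle=\int_0^tL_F(\dot\mu_s)\,ds$, it gives
the first assertion.
\end{proof}

Since $\PM$ spans $C^\infty(M)$, identity \eqref{key} also has the
following consequence.

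\begin{corollary}
The function $\Psi=\sqrt\mu\,e^{iS/\hbar}$ solves \eqref{schr} if and
only if
\[
 U_t(\nu)=\langle S_t,\nu\rangle
 +\frac{i\hbar}{2}\int_M\nu\ln\frac{\nu}{\mu_t}\,dx
\]
solves $\partial_tU+\frac12g(\nw U,\nw U)+F=0$ on all of $\PM$.
\end{corollary}

\begin{remark}
The imaginary part of $U_t$ is $\hbar/2$ times a relative entropy. It
is nonnegative and vanishes only at $\mu_t$. The picture is therefore
that of a Gaussian beam \cite{Ral}, whose complex phase is real
precisely along a classical trajectory. Here the trajectory lies in
$\PM$, and the equation for the phase holds exactly, also away from
the trajectory.
\end{remark}

\section{\normalsize\normalfont A GENERATING FUNCTION FOR THE MADELUNG
TRANSFORM}

Let $\C_*$ be the set of all $\Psi=\sqrt\mu\,e^{iS/\hbar}$ with
$\mu\in\PM$ and real $S\in C^\infty(M)$. If $M$ is simply connected,
as is assumed for this result in \cite{vR}, these are all the smooth
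nowhere vanishing functions of $L^2$-norm one. On $\C_*$ we have the
two-form and the energy
\[
 \omega_\C(\xi,\eta)=-2\int_M\im(\xi\bar\eta)\,dx,\qquad
 H_S(\Psi)=\int_M\Bigl(\frac{\hbar^2}{2}|\nabla\Psi|^2+V|\Psi|^2\Bigr)dx .
\]
On the tangent bundle $\pi:T\PM\to\PM$ we have the canonical one-form
$\Theta_v(X)=g(v,\pi_*X)$, the symplectic form $\omega_\W=-d\Theta$
and the energy $H_F(v)=\frac12g(v,v)+F(\pi v)$. The \emph{Madelung
transform} is
\[
 \sigma:\C_*\to T\PM,\qquad\sigma(\Psi)=A_\mu S\in T_\mu\PM .
\]

\begin{theorem}[{\cite[theorem 4.3]{vR}}]\label{sympl}
The map $\sigma$ is a surjective submersion with
$\sigma^*\omega_\W=\hbar\,\omega_\C$ and $H_F\circ\sigma=H_S$.
\end{theorem}

\begin{remark}
At $v=A_\mu S$ we have $\Theta(a,\phi)=\langle S,a\rangle$ for a
variation $(a,\phi)$ of $(\mu,S)$. Hence
$\omega_\W((a,\phi),(\tilde a,\tilde\phi))
=\langle\tilde\phi,a\rangle-\langle\phi,\tilde a\rangle$. With
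$a=A_\mu\psi$ and $\tilde a=A_\mu\tilde\psi$ this is the explicit form
used in \cite[proposition 3.2]{vR}. We have chosen the sign in
$\omega_\W=-d\Theta$ to agree with that formula.
\end{remark}

\begin{proof}[Proof of theorem \ref{sympl}]
The pairs $(\mu,S)$ are local coordinates on $\C_*$, and the pairs
$(\mu,S\bmod\R)$ are global coordinates on $T\PM$. In these
coordinates $\sigma$ is the projection, so it is a surjective
submersion.

Choose $S$ locally as a smooth function of $\Psi$, and write $U_\Psi$
for the functional \eqref{U}. Then
\begin{equation}\label{gen}
 \sigma(\Psi)=\nw U_\Psi(|\Psi|^2).
\end{equation}
Thus \eqref{energy} at $\nu=|\Psi|^2$ says that
$H_F(\sigma(\Psi))=\int_M\bar\Psi\,\Hop\Psi\,dx=H_S(\Psi)$.

Next differentiate $G(\Psi)=U_\Psi(|\Psi|^2)$ in a direction $\xi$. By
\eqref{gen}, varying the argument $|\Psi|^2$ contributes
$\sigma^*\Theta(\xi)$. Varying the subscript changes $W$ at the rate
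$-i\hbar\,\xi/\Psi$. Therefore
\[
 dG=\sigma^*\Theta+\theta,\qquad
 \theta_\Psi(\xi)=-i\hbar\int_M\bar\Psi\xi\,dx .
\]
Taking the exterior derivative gives
\[
 \sigma^*\omega_\W(\xi,\eta)=d\theta(\xi,\eta)
 =-i\hbar\int_M(\bar\xi\eta-\bar\eta\xi)\,dx
 =\hbar\,\omega_\C(\xi,\eta).\qedhere
\]
\end{proof}

\section{\normalsize\normalfont APPENDIX -- THE RULES OF RIEMANNIAN
CALCULUS USED ABOVE}

\textit{Velocity Potentials.} The set $\PM$ is open in an affine space
modelled on $T=\{a\in C^\infty(M):\int_Ma\,dx=0\}$. By standard
elliptic theory on a closed connected manifold,
$A_\mu:C^\infty(M)/\R\to T$ is invertible, with inverse depending
smoothly on $\mu$. So $g$ is a smooth metric, and smooth curves have
smooth velocity potentials.

\medskip
\textit{Gradients.} The gradient is defined by $g(\nw u,a)=D_au$.
Integration by parts gives $g_\nu(A_\nu f,a)=\langle f,a\rangle$. Also
$D_a\langle\ln\nu,\nu\rangle=\langle\ln\nu,a\rangle$, because $a$ has
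integral zero. Hence, for a fixed function $f$,
\begin{equation}\label{grad}
 \nw\langle f,\nu\rangle=A_\nu f,\qquad
 \nw\langle\ln\nu,\nu\rangle=A_\nu\ln\nu .
\end{equation}

\medskip
\textit{Covariant Derivatives.} The following rules hold for every
smooth metric on an open subset of an affine space, as in finite
dimensions. The Levi-Civita derivative of a vector field $Y$ along a
curve $\mu$ is defined by
\begin{gather*}
 g(\nw_{\dot\mu}Y,c)=g(\dot Y,c)+\Gamma(\dot\mu,Y;c),\\
 2\Gamma(a,b;c)=(D_ag)(b,c)+(D_bg)(a,c)-(D_cg)(a,b).
\end{gather*}
For $Y(t)=Z_t(\mu_t)$ this gives the chain rule
$\nw_{\dot\mu}Y=\partial_tZ+\nw_{\dot\mu}Z_t$. From
$\Gamma(a,b;c)+\Gamma(a,c;b)=(D_ag)(b,c)$ we get the product rule
\[
 D_a\bigl(g(Y,Z)\bigr)=g(\nw_aY,Z)+g(\nw_aZ,Y).
\]
Taking $Y=\nw u$ and a constant $Z=b$ shows that the Hessian
\[
 g(\nw_a\nw u,b)=D_aD_bu-\Gamma(a,b;\nw u)
\]
is symmetric in $a$ and $b$.

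Equation \eqref{newton} means that
$g(\nw_{\dot\mu}\dot\mu,a)+D_aF=0$ for all $a\in T$, and covariant
derivatives occur in our proof only through such pairings. These
pairings are represented by tangent vectors \cite{Lott}, but the proof
needs neither this fact nor the value of $\Gamma$.

\renewcommand{\refname}{\normalsize\normalfont REFERENCES}
\end{document}
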